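\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{p}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\newtheorem*{mte}{Main Theorem}

\theoremstyle{definition}
\newtheorem{de}[te]{Definition}

\theoremstyle{remark}
\newtheorem{nt}[te]{Notation}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\tl}{\mathcal{T}}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Almost commuting permutations: a short proof]{A short proof that almost commuting permutations are near commuting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the theorem of Arzhantseva and P\u aunescu that any $k$ permutations which almost commute in the Hamming distance are close to $k$ commuting permutations. The version for even permutations is included. The proof uses only the structure of finitely generated abelian groups, a diagonal argument and a greedy packing.
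\end{abstract}

\maketitle

\section{Introduction}

Can matrices with a small commutator be made to commute by a small perturbation, uniformly in their size? The answer depends on the matrices and on the norm. In the operator norm it is yes for two self-adjoint contractions, by Lin~\cite{Lin}, and no for two unitaries, by Voiculescu~\cite{Voi}. Glebsky and Rivera~\cite{GR} began the study of such questions for permutations with the normalized Hamming distance $d_H$, recalled in Definition~\ref{def:H}. The case of the commutator was settled by Arzhantseva and P\u aunescu~\cite{AP}, and the purpose of this note is to give a simple proof of their theorem.

\begin{mte}
For every $k\geqslant 2$ and $\vp>0$ there is $\delta>0$ with the following property. If $n\geqslant 1$ and $p_1,\ldots,p_k\in Sym(n)$ satisfy $d_H(p_ip_j,p_jp_i)<\delta$ for all $i,j$, then there are pairwise commuting $q_1,\ldots,q_k\in Sym(n)$ with $d_H(p_i,q_i)<\vp$ for all $i$. If all the $p_i$ are even, then all the $q_i$ can be chosen even.
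\end{mte}

We know of three earlier proofs of the stability of the commutator. The original one~\cite{AP} passes to an ultraproduct, splits a Loeb measure space according to stabilizers, and applies on each part the theorem of Elek and Szab\'o~\cite{ES} on the conjugacy of sofic representations of amenable groups. Becker, Lubotzky and Thom~\cite{BLT} obtain it from a criterion for amenable groups in terms of invariant random subgroups, which rests on hyperfiniteness and on the Newman--Sohler theorem~\cite{NS}. Becker and Mosheiff~\cite{BM} give an elementary but long proof. It is an iterated tiling algorithm in the spirit of Ornstein and Weiss~\cite{OW}, built on the reduction theory of lattices. It also gives a polynomial dependence of $\delta$ on $\vp$, whereas our proof, like the first two, gives no explicit rate.

None of this machinery is needed below. We cover most of $\{1,\ldots,n\}$ by disjoint \emph{tiles}, that is, sets on which the $p_i$ can be corrected separately. There are three steps. An orbit of commuting permutations is a finitely generated abelian group, and so it can be cut into boxes, which are tiles (Proposition~\ref{p:exact}). By compactness, a large ball around most points of an almost commuting tuple is then covered by disjoint tiles (Proposition~\ref{p:local}). Finally, a single greedy pass assembles these local coverings into a global one (Lemma~\ref{l:pack}).

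The closest earlier work is~\cite{BM}, to which the plan of packing by pieces that close up into exact actions is due. Compactness of the space of subgroups is also used in~\cite{BLT}. The greedy pass combines two classical devices. One is to grow a ball until its size stabilizes, as in Awerbuch~\cite{Aw}; this is a standard way to cut a graph of subexponential growth into bounded pieces. The other is to treat the largest scale first, as in Vitali's covering lemma. Our contribution is the observation that, together, they allow the size of the tiles to depend on the point in an arbitrary bounded way. Thus each abelian group can be tiled on its own, with no uniform estimate, and no two actions have to be compared globally.

\section{Permutations and actions}

\begin{de}\label{def:H}
The normalized \emph{Hamming distance} between $p,q\in Sym(n)$ is
\[d_H(p,q)=\frac1n\,|\{x:p(x)\neq q(x)\}|.\]
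We call $p_1,\ldots,p_k\in Sym(n)$ \emph{$\delta$-commuting} if $d_H(p_ip_j,p_jp_i)<\delta$ for all $i,j$.
\end{de}

Fix $k\geqslant 2$. Let $\ff_k$ be the free group on $s_1,\ldots,s_k$, and let $|w|$ be the length of $w\in\ff_k$. Permutations $p_1,\ldots,p_k$ of a set $X$, finite or infinite, are the same thing as an action of $\ff_k$ on $X$, given by $s_ix=p_i(x)$. The \emph{distance} from $x$ to $y$ is the least $|w|$ with $wx=y$, and is infinite if there is no such $w$. Diameters are always measured with this distance on $X$. The ball $B(x,t)=\{wx:|w|\leqslant t\}$ has at most $(2k+1)^t$ points.

\begin{nt}\label{nt:w}
We fix a list $w_1,w_2,\ldots$ of all the conjugates in $\ff_k$ of the commutators $s_is_js_i^{-1}s_j^{-1}$. These words generate the commutator subgroup of $\ff_k$. Conjugate permutations move equally many points, so if $p_1,\ldots,p_k\in Sym(n)$ are $\delta$-commuting, then each word on the list moves fewer than $\delta n$ points.
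\end{nt}

\section{Tiles}

We fix $\eta\in(0,1)$. The two notions below depend on it.

\begin{de}\label{def:tile}
Let $p_1,\ldots,p_k$ be permutations of $X$, and let $r\geqslant1$ be an integer.

An \emph{$r$-tile} is a non-empty set $T\subseteq X$ of diameter at most $r$, equipped with pairwise commuting permutations $q_1^T,\ldots,q_k^T$ of $T$ such that
\[|\{y\in T:q_i^T(y)\neq p_i(y)\}|\leqslant\eta|T|\quad\text{for each }i.\]

A point $x\in X$ is \emph{$r$-good} if the ball $B(x,2r^2)$ has at most $(1+\eta)^r$ points and is contained in a union of pairwise disjoint $r$-tiles.
\end{de}

\begin{p}\label{p:exact}
If $p_1,\ldots,p_k$ commute, then every $x\in X$ is $r$-good for some $r$.
\end{p}

\begin{proof}
The orbit of $x$ can be identified with a quotient group $A$ of $\zz^k$, on which $p_i$ is the translation by an element $a_i$. Write $A=A_0\oplus\zz^d$ with $A_0$ finite and $d\geqslant0$, and let $u_i$ be the $\zz^d$-component of $a_i$. Choose an integer $m\geqslant1$ with $\|u_i\|_1\leqslant\eta m$ for all $i$. The translates of the box $A_0\times\{0,\ldots,m-1\}^d$ by the subgroup $L=m\zz^d$ partition $A$, and they all have the same finite diameter.

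Each translate $T$ is a set of representatives for $A/L$. For $y\in T$, let $q_i^T(y)$ be the point of $T$ congruent to $y+a_i$ modulo $L$. These are commuting permutations of $T$, since they are copies of translations of $A/L$. We have $q_i^T(y)=p_i(y)$ unless $y+a_i\notin T$, and this happens for at most $\|u_i\|_1|T|/m\leqslant\eta|T|$ points $y$. So, for all large $r$, the orbit is partitioned into $r$-tiles. For large $r$ we also have $|B(x,2r^2)|\leqslant(4r^2+1)^k\leqslant(1+\eta)^r$.
\end{proof}

Whether a point is $r$-good can be read from a finite ball around it. This lets us pass from commuting permutations to arbitrary ones.

\begin{p}\label{p:local}
There is an integer $N=N(k,\eta)\geqslant1$ such that, in every action of $\ff_k$, every point fixed by $w_1,\ldots,w_N$ is $r$-good for some $r\leqslant N$.
\end{p}

\begin{proof}
Suppose not. Then for each $N$ there is an action with a point $x_N$ that is fixed by $w_1,\ldots,w_N$ and is not $r$-good for any $r\leqslant N$. By a diagonal argument, we pass to a subsequence along which each $w\in\ff_k$ either eventually fixes $x_N$ or eventually moves $x_N$. The words of the first kind form a subgroup $K$. It contains $w_1,w_2,\ldots$, so the generators commute on $\ff_k/K$. By Proposition~\ref{p:exact}, the point $x=K$ of $\ff_k/K$ is $r$-good for some $r$.

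Put $\ell=2r^2+2r$. Take $N\geqslant r$ in the subsequence, so large that $x$ and $x_N$ are fixed by the same words of length at most $2\ell+1$. For $|v|,|w|\leqslant\ell$ we then have
\[wx=vx\iff wx_N=vx_N,\qquad s_iwx=vx\iff s_iwx_N=vx_N.\]
Hence $wx\mapsto wx_N$ is a bijection $\phi\colon B(x,\ell)\to B(x_N,\ell)$, it maps $B(x,2r^2)$ onto $B(x_N,2r^2)$, and it preserves all relations $s_iy=z$ between points of $B(x,\ell)$. An $r$-tile that meets $B(x,2r^2)$ lies in $B(x,2r^2+r)$, so shortest paths between its points lie in $B(x,\ell)$. Therefore $\phi$ carries it, together with its permutations, to an $r$-tile. It follows that $x_N$ is $r$-good, a contradiction.
\end{proof}

\section{The commutator}

Tiles supplied by different good points may overlap. The following lemma selects disjoint ones at a small loss.

\begin{lemma}\label{l:pack}
Let $\ff_k$ act on $X$, let $N\geqslant1$, and let $U\subseteq X$ be a finite set each of whose points is $r$-good for some $r\leqslant N$. Then there is a family of pairwise disjoint $N$-tiles, each meeting $U$, which covers at least $|U|/(1+\eta)$ points of $X$.
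\end{lemma}

\begin{proof}
We use induction on $|U|$, for all $N$ at once. The empty set is trivial. Otherwise, assign to each $y\in U$ the least integer $r(y)$ for which $y$ is $r(y)$-good. Choose $x\in U$ with $r=r(x)$ as large as possible, and put
\[U_j=U\cap B(x,2rj),\qquad j=0,\ldots,r.\]
Since $|U_0|=1$ and $|U_r|\leqslant(1+\eta)^r$, there is $j<r$ with $|U_{j+1}|\leqslant(1+\eta)|U_j|$.

Take pairwise disjoint $r$-tiles covering $B(x,2r^2)$, and let $\tl$ consist of those that meet $U_j$. They cover $U_j$ and lie inside $B(x,2rj+r)$.

By the maximality of $r$, the induction hypothesis applies to $U'=U\setminus U_{j+1}$ with $r$ in place of $N$. It gives a family $\tl'$ of pairwise disjoint $r$-tiles, each meeting $U'$, which covers at least $|U'|/(1+\eta)$ points. Every point of $U'$ is at distance more than $2rj+2r$ from $x$, so these tiles lie outside $B(x,2rj+r)$.

Thus the tiles of $\tl\cup\tl'$ are pairwise disjoint $N$-tiles meeting $U$, and the number of points they cover is at least
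\[|U_j|+\frac{|U'|}{1+\eta}\geqslant\frac{|U_{j+1}|+|U'|}{1+\eta}=\frac{|U|}{1+\eta}.\qedhere\]
\end{proof}

\begin{te}\label{thm:tiling}
Let $N$ be given by Proposition~\ref{p:local}, and let $0<\delta\leqslant\eta/N$. If $p_1,\ldots,p_k\in Sym(n)$ are $\delta$-commuting, then there is a family of pairwise disjoint $N$-tiles which covers all but at most $2\eta n$ points of $\{1,\ldots,n\}$.
\end{te}

\begin{proof}
Let $U$ be the set of points fixed by $w_1,\ldots,w_N$. Each of these words moves fewer than $\delta n$ points, so $|U|\geqslant(1-\eta)n$. By Proposition~\ref{p:local}, we may apply Lemma~\ref{l:pack} to $U$. The resulting tiles cover at least $\frac{1-\eta}{1+\eta}\,n\geqslant(1-2\eta)n$ points.
\end{proof}

We now deduce the two assertions of the Main Theorem, with $\eta=\min(\vp,1)/4$.

\begin{cor}\label{cor:sym}
If $0<\delta\leqslant\eta/N$ and $p_1,\ldots,p_k\in Sym(n)$ are $\delta$-commuting, then there are pairwise commuting $q_1,\ldots,q_k\in Sym(n)$ with $d_H(p_i,q_i)\leqslant3\eta$ for all $i$.
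\end{cor}

\begin{proof}
Take the family from Theorem~\ref{thm:tiling}. Let $q_i$ be $q_i^T$ on each of its tiles $T$, and the identity elsewhere. These permutations commute. Moreover, $q_i$ differs from $p_i$ on at most $\eta n$ points inside the tiles and on at most $2\eta n$ points outside them.
\end{proof}

\begin{cor}\label{cor:alt}
Let $M=(2k+1)^N$ and $\delta=\eta/(kM)$. If $p_1,\ldots,p_k\in Sym(n)$ are even and $\delta$-commuting, then there are pairwise commuting even $q_1,\ldots,q_k\in Sym(n)$ with $d_H(p_i,q_i)<4\eta$ for all $i$.
\end{cor}

\begin{proof}
If $n\leqslant1/\delta$, then $d_H(p_ip_j,p_jp_i)<1/n$, so the $p_i$ already commute and we take $q_i=p_i$.

Let $n>1/\delta$, so that $kM<\eta n$. As $\delta\leqslant\eta/N$, we can take the family $\tl$ from Theorem~\ref{thm:tiling}. Each of its tiles has at most $M$ points. For $T\in\tl$, let $\sigma(T)\in(\zz/2\zz)^k$ be the vector of parities of $q_1^T,\ldots,q_k^T$. The span of these vectors has a basis consisting of at most $k$ of them. Hence there is a subfamily $\tl_0\subseteq\tl$ of at most $k$ tiles with
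\[\sum_{T\in\tl_0}\sigma(T)=\sum_{T\in\tl}\sigma(T).\]
Define $q_1,\ldots,q_k$ as in the previous proof, using only the tiles of $\tl\setminus\tl_0$. They commute, and they are even because the parity vectors of these tiles add up to zero. Finally, $d_H(p_i,q_i)\leqslant3\eta+kM/n<4\eta$.
\end{proof}

\end{document}
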